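\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{subsection}
\newtheorem*{teono}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}\newcommand{\bI}{\mathbb I}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bT}{\mathbb T}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\sC}{\mathscr C}\newcommand{\fa}{\mathfrak a}\newcommand{\fu}{\mathfrak u}
\newcommand{\mm}{\mathbf m}\newcommand{\nn}{\mathbf n}\newcommand{\be}{\mathbf e}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\imp}{\mathrm{imp}}\newcommand{\cyc}{\mathrm{cyc}}
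\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\newenvironment{psm}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\begin{document}
\title[Cuspidal Hida theory and trivial zeros]{Cuspidal Hida theory and the trivial zeros of standard $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Liu and Rosso for the derivative of the standard $p$-adic $L$-function of a $P$-ordinary Siegel modular form at a semi-stable trivial zero. A single Hecke operator at an auxiliary prime replaces their Hida theory for non-cuspidal forms. As a result, \'etaleness is needed only for the cuspidal Hecke algebra.
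\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

If an elliptic curve $E$ has split multiplicative reduction at $p$, its $p$-adic $L$-function vanishes at $s=1$ for a local reason. Mazur, Tate and Teitelbaum \cite{MTT} predicted that the derivative recovers $L(1,E)$ up to a factor now called the $\ell$-invariant. Greenberg and Stevens \cite{GS} proved this by varying the weight, and Greenberg \cite{Gre} stated a general conjecture. For standard $L$-functions of Siegel modular forms, Rosso \cite{Ros18} treated parallel weight and Liu and Rosso \cite{LR} treated general weight.

Let $P\subset\GL(n)$ be the standard parabolic of a partition $n=n_1+\dots+n_d$ with $n_d=1$. Let $\bT$ be the Hecke algebra of $P$-ordinary cuspidal families on $\Sp(2n)$ of tame level $N$, and $\sC$ a geometrically irreducible component of its spectrum. Fix a Dirichlet character $\phi$ modulo $N$ with $\phi^2\neq1$ and two positive definite Fourier indices $\beta_1,\beta_2$. To these data \cite{LR} attaches a $p$-adic $L$-function $\cL=\cL_{\sC,\phi\omega^{n+1},\beta_1,\beta_2}$, depending on a cyclotomic variable $k$ and a point $x\in\sC$. We reprove the main theorem of that paper, \cite[Theorem 3.3.6]{LR}.

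\begin{teono}[Theorem \ref{thm:main}]
Let $x_0\in\sC$ be a classical point at which $\bT$ is \'etale over the weight space. Assume local-global compatibility for its Galois representation $\rho_{x_0}$. If $\cL$ has a semi-stable trivial zero at $(n+1,x_0)$, then
\[
\left.\frac{d\cL(k,x_0)}{dk}\right|_{k=n+1}=-\ell(\rho_{x_0})\,C_{x_0}\,E_p^{\imp}(0,\pi_{x_0}\times\phi)\,E_\infty(0,\pi_{x_0}\times\phi)\,L^{Np\infty}(0,\pi_{x_0}\times\phi).
\]
Here $C_{x_0}$ is the constant in the interpolation formula for $\cL$ (Theorem \ref{thm:interp}), and the modified Euler factors are defined in \S\ref{sec:euler}.
\end{teono}

In \cite{LR} \'etaleness is assumed for a larger, non-cuspidal Hecke algebra. That assumption implies ours; see Remark \ref{rem:compare}, which also compares normalizations.

The Greenberg--Stevens method needs an improved $p$-adic $L$-function on the hyperplane where $k$ equals the last weight $t_n$. It comes from an Eisenstein family which is not cuspidal. In order to project this family to $\sC$, Liu and Rosso devote their first section to a non-cuspidal Hida theory, based on the geometry of the boundary of the Igusa tower. We know of no other proof in this generality. That theory has applications of its own, and we neither use nor reprove it. Our proof differs in three ways.

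First, the boundary terms of the family all have the Satake parameter $q^{t_n-n}$ at primes $q\equiv1\bmod N$. This can be read off from the support of its Fourier coefficients. So the Hecke polynomial at $q$, evaluated at $q^{t_n-n}$, is an operator $\Theta_q$ that makes the family cuspidal. The non-split extension which defines a semi-stable zero forces $\Theta_q(x_0)\ne0$ for some $q$, and we may then divide by $\Theta_q$.

Second, the factorization of $\cL$ along the hyperplane follows from an identity of Eisenstein series, $(U_n-U_{n-1})\cE^{\imp}=U_n\cE$. No comparison of interpolation formulas is needed for it.

Third, one application of the Godement--Jacquet functional equation gives both zeta integrals at $p$, with no induction on $d$ and no distinction between ramified and unramified characters.

Several ingredients are borrowed. The Eisenstein sections are those of \cite{LR}, which builds on \cite{BS,LiuSLF}. Lemma \ref{lem:ord}, Proposition \ref{prop:U}(iii) and the archimedean step in \S\ref{sec:zeta} follow arguments of \cite{LR}; we include their proofs, and assume no result of that paper. Section \ref{sec:aux} is a form of Zharkovskaya's relation \cite{Zha} (see \cite{Wei} for the Siegel operator in vector weights). Removing Eisenstein series with a Hecke operator is the idea of the Manin--Drinfeld theorem and of \cite{LV}. The identity for $\cE^{\imp}$ is modelled on the relation between an ordinary Eisenstein series and its $p$-depletion, used in \cite{Hid88} and recently in \cite{GOR}. The Godement--Jacquet equation is applied to doubling integrals for unitary groups in \cite{EHLS,Mar}. The formula for the $\ell$-invariant is due to \cite{GS,Ben,Ros15}.

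\subsubsection*{Notation}
Fix an odd prime $p$, an isomorphism $\overline\bQ_p\cong\bC$, an integer $N\geq3$ prime to $p$, and the ring of integers $\cO$ of a large finite extension of $\bQ_p$. Put $G=\Sp(2n)$ and $H=\Sp(4n)$. In both groups write $\mm(a)=\diag(a,\tp a^{-1})$ and $\nn(b)=\begin{psm}1&b\\0&1\end{psm}$. Let $\be$ be the character of $\bQ\backslash\bA$ with $\be_\infty(y)=e^{2\pi iy}$. Haar measures give volume one to integral points at finite places, and are those of \cite{LiuAZI} at infinity.

Write $P=M_PU_P$ and $N_j=n_1+\dots+n_j$. Let $SP\subset P$ be the subgroup where every diagonal block has determinant one, and let $P_G$, $SP_G$ be the preimages of $P$, $SP$ in the Siegel parabolic of $G$. Elements of $M_P$ are written $m=(m',y)$, with $y$ the last diagonal entry.

A weight is a character $\tau=(\tau_1,\dots,\tau_d)$ of $P(\bZ_p)/SP(\bZ_p)=(\bZ_p^\times)^d$. It is admissible if it is the product of a finite order character $\epsilon$ and an algebraic character $t=(t_1\geq\dots\geq t_n)$, constant on blocks, with $t_n\geq n+1$. The cyclotomic variable is a character $\kappa$ of $\bZ_p^\times$. The pair $(\kappa,\tau)$ is admissible if $\tau$ is, and $\kappa(y)=y^k\chi(y)$ with $\chi$ of finite order and $n+1\leq k\leq t_n$. We then put $\xi=\phi\chi$, viewed as an idele class character with $\xi_v(v)=\xi(v)$ for $v\nmid Np$.

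A semi-stable trivial zero requires $\phi(p)=1$ and $\phi(-1)=(-1)^{n+1}$, and we assume this throughout. Thus $\xi_p(p)=1$ and $\xi_p=\chi^{-1}$ on $\bZ_p^\times$. For the same reason $\kappa$ and $\tau_d$ always restrict to $\omega^{n+1}$ on $\mu_{p-1}$. The weight $\tau$ varies in the component of the weight space below $\sC$, with coordinate ring $\Lambda=\cO[[T_1,\dots,T_d]]$, $T_j=\tau_j(1+p)-1$. With $S=\kappa(1+p)-1$, we set
\[
\frac{d}{dk}=\log_p(1+p)\,(1+S)\frac{d}{dS},\qquad
\frac{\partial}{\partial t_n}=\log_p(1+p)\,(1+T_d)\frac{\partial}{\partial T_d}.
\]

\section{Hecke operators and cuspidality}

In this section we recall the standard facts on Siegel modular forms that we use, and construct $\Theta_q$.

\subsection{Classical and $p$-adic forms}\label{sec:forms}
Let $W_t$ be the representation of $\GL(n)$ of highest weight $t$. A holomorphic form of weight $t$ has Fourier coefficients $A(\beta,g)\in W_t$, for $\beta\in\Sym(n,\bQ)_{\geq0}$ and $g\in G(\bA_f)$. For $\gamma\in\GL(n,\bQ)$ they satisfy
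\begin{equation}\label{eq:A}
A(\beta,\nn(b)g)=\be(\Tr\beta b)A(\beta,g),\qquad A(\tp\gamma\beta\gamma,g)=\tp\gamma\cdot A(\beta,\mm(\gamma)g).
\end{equation}
We identify a holomorphic or nearly holomorphic form with its highest weight coordinate, a function on $G(\bQ)\backslash G(\bA)$. It has weight $\tau$ if it has weight $t$, tame principal level $N$, and $P_G(\bZ_p)$ acts on it by $\epsilon$. With $z_i=\diag(p1_i,1_{n-i})$ and groups acting by right translation, put
\[
U_i=p^{t_1+\dots+t_i}\sum_{\delta\in SP(\bZ_p)z_iSP(\bZ_p)/SP(\bZ_p)}\ \int_{\Sym(n,\bZ_p)}\nn(b)\mm(\delta)\,db,\qquad U_0=1,\qquad U=\prod_{j=1}^dU_{N_j}.
\]
The operator $U$ is locally finite on the $SP_G(\bZ_p)$-invariants of an admissible representation. Let $e$ be the projector onto the part where its eigenvalues are $p$-adic units.

Let $V$ be the $p$-adically complete $\cO$-module of functions on the ordinary Igusa tower modulo $SP(\bZ_p)$, and $V^0$ the submodule of cusp forms. We use the following facts.

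(a) \emph{Fourier coefficients} \cite[Ch.~V]{FC}, \cite{Hid02}. Evaluation on Mumford's semi-abelian schemes attaches to $f\in V$ coefficients $a(\beta,g,h)$. They are locally constant in $g\in G(\bA_f^p)$ and continuous in $h\in\GL(n,\bZ_p)/SP(\bZ_p)$. Hecke operators away from $p$ act through $g$, and weight $\tau$ means $a(\beta,g,hb)=\tau(b)a(\beta,g,h)$ for $b\in P(\bZ_p)$. For $\gamma\in\GL(n,\bZ_{(p)})$,
\begin{equation}\label{eq:a}
a(\beta,\nn(b)g,h)=\be(\Tr\beta b)a(\beta,g,h),\qquad a(\tp\gamma\beta\gamma,g,h)=a(\beta,\mm(\gamma)g,\gamma h).
\end{equation}
The form is cuspidal if and only if its coefficients at singular $\beta$ vanish. By \eqref{eq:a} and density it suffices to test $h=1$.

(b) \emph{The expansion principle} (\emph{loc.\ cit.}). Put $c(\beta,f)=a(\beta,1,1)$. These coefficients embed $V$ and $V^0$ as closed saturated submodules of the module of formal expansions. Hence an expansion over $\Lambda$ or $\Lambda[[S]]$ is a family of forms (resp.\ cusp forms) once a Zariski dense set of its specializations are forms (resp.\ cusp forms) of the corresponding weights.

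(c) \emph{Nearly holomorphic forms} \cite{LiuNHF}, \cite[\S2]{LiuSLF}. Nearly holomorphic forms of weight $\tau$ embed Hecke equivariantly in $V\otimes\overline\bQ_p$. The number $a(\beta,g,1)$ is the highest weight coordinate of the constant term of the classical coefficient, which is a polynomial in $(\operatorname{Im}z)^{-1}$. In particular the $U_i$ have integral eigenvalues.

(d) \emph{Cuspidal Hida theory} \cite{Hid02}, \cite[Th\'eor\`eme 1.1]{Pil}. The limit $e=\lim U^{j!}$ exists on $V^0$. The module $\cM$ of ordinary cuspidal families is finite free over $\Lambda$, and specializes to the ordinary $p$-adic cusp forms of each admissible weight. These are classical for very regular algebraic weights.

The algebra $\bT\subset\operatorname{End}_\Lambda\cM$ is generated by the $U_i$ and the Hecke operators away from $Np$. Let $\bI$ be the normalized coordinate ring of $\sC$, $F_\sC$ its fraction field, and $\fa_i\in\bI$ the image of $U_i$.

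We also recall why \emph{$ef$ is holomorphic when $f$ is nearly holomorphic}. The top coefficient of a form of degree $r>0$ is a holomorphic vector valued form. On its Fourier coefficients $U_n$ acts by $A(\beta,g)\mapsto p^{2r}A(p^2\beta,\mm(p)^{-1}g)$ for $g\in G(\widehat\bZ^p)$ and $\beta$ integral at $p$. Since denominators are bounded, $U_n$ has no unit eigenvalue there.

\subsection{The Hecke polynomial at an auxiliary prime}\label{sec:aux}
For a prime $q\nmid Np$, let $Q_q(X)$ be the polynomial over the spherical Hecke algebra of $G(\bQ_q)$ with Satake transform $\prod_{i=1}^n(X-x_i)(X-x_i^{-1})$. It is defined over $\bZ[1/q]$. For $q\equiv1\bmod N$, define on forms of weight $\tau$, and on families,
\[
\Theta_q=Q_q\big(\tau_d(q)q^{-n}\big).
\]
Let $e_n$ be the $n$-th basis vector, and $LR\subset G$ the stabilizer of its line, with Levi factor $L=\GL(1)\times\Sp(2n-2)$. The radical $R$ is generated by the $\nn(b)$ with $b$ supported on the last row and column, and by the $\mm(\gamma_w)$, where $\gamma_w=1+e_n\tp w$ and $w_n=0$. Put $\zeta=\diag(1,\dots,1,q)\in\GL(n,\bQ)$.

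\begin{lemma}\label{lem:Z}
Let $\bA'$ be $\bA_f$ or $\bA_f^p$. Let $W$ be a function on $R(\bA')\backslash G(\bA')$ of principal level $M$, and $q\equiv1\bmod M$. If $W(g)=c\,W(\mm(\zeta)g)$ for all $g$, with $c\neq0$, then $Q_q(cq^{-n})W=0$.
\end{lemma}
\begin{proof}
The element $\mm(\zeta)$ is central in $L$. Away from $q$ it lies in the principal congruence subgroup, which is normal in the maximal compact subgroup. By the Iwasawa decomposition the hypothesis therefore holds with $\mm(\zeta)$ replaced by its $q$-component.

The spherical Hecke algebra of $G(\bQ_q)$ acts on $\delta_{LR}^{-1/2}W|_{L(\bQ_q)}$ through its Satake embedding into that of $L(\bQ_q)$. In the latter, $x_n$ is translation by $\mm(\zeta)$. Since $\delta_{LR}^{1/2}(\mm(\zeta))=q^{-n}$, it acts by $q^n/c$. So the factor $cq^{-n}-x_n^{-1}$ of $Q_q(cq^{-n})$ acts by zero.
\end{proof}

\begin{prop}\label{prop:cusp}
\textup{(i)} Let $f$ be a $p$-adic form of weight $\tau$. Suppose that whenever $\beta$ is singular and $a(\beta,\cdot,1)\neq0$, the kernel of $\beta$ meets $\bZ_{(p)}^{n-1}\times\{1\}$. Then $\Theta_qf$ is cuspidal.

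\textup{(ii)} Let $f$ be a holomorphic form of weight $t$ and principal level $M$, and $q\equiv1\bmod M$. Then $Q_q(q^{t_n-n})f$ is a classical cusp form.
\end{prop}
\begin{proof}
(i) We must show that $\Theta_q$ kills $W=a(\beta,\cdot,1)$ for each singular $\beta$. If $W\ne0$, then $\beta ue_n=0$ for some $u\in U_P(\bZ_{(p)})$. By \eqref{eq:a}, replacing $\beta$ by $\tp u\beta u$ only translates $W$ on the left, so assume $\beta e_n=0$. Then $W$ is invariant under the $\nn(b)$ in $R$, and $\beta$ is fixed by $\gamma_w$ and $\zeta$. Hence
\[
W(g)=a(\beta,\mm(\gamma_w)g,\gamma_w)\quad(w\in\bZ_{(p)}^{n-1}),\qquad W(g)=\tau_d(q)W(\mm(\zeta)g).
\]
As $\bZ_{(p)}$ is dense in $\bA_f^p\times\bZ_p$, we may let $w$ tend to $0$ at $p$ and to any given vector away from $p$. So $W$ is invariant under $R(\bA_f^p)$, and Lemma \ref{lem:Z} applies.

(ii) By \eqref{eq:A} it is enough to treat $W=A(\beta,\cdot)$ with $\beta e_n=0$. For fixed $g$ and $w$ in a small lattice, $W(\mm(\gamma_w)g)=W(g)$, so $\tp\gamma_w$ fixes the vector $W(g)$. By Zariski density all $\tp\gamma_w$ fix it. On such vectors of $W_t$, the element $\zeta$ acts by $q^{t_n}$. Now \eqref{eq:A} and the density of $\bQ$ in $\bA_f$ give the hypotheses of Lemma \ref{lem:Z} with $c=q^{t_n}$.
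\end{proof}

\section{The two $p$-adic $L$-functions}

In this section we construct $\cL$ and its improvement from cuspidal families, and compute their values by the doubling method.

\subsection{Ordinary vectors and the modified Euler factors}\label{sec:euler}
Let $\pi$ be an irreducible cuspidal representation containing an ordinary holomorphic eigenform of admissible weight $\tau$, with $U_i$-eigenvalues $\fa_i$. A point $x\in\sC$ is classical if it comes from such a form, and we then write $\pi_x=\pi$. Define $\alpha_1,\dots,\alpha_n$ by
\begin{equation}\label{eq:alpha}
\fa_{N_{j-1}+r}=\fa_{N_{j-1}}\,\sigma_r(\alpha_{N_{j-1}+1},\dots,\alpha_{N_j})\prod_{h=N_{j-1}+1}^{N_{j-1}+r}p^{t_h-h}\qquad(1\leq r\leq n_j),
\end{equation}
where $\sigma_r$ is the elementary symmetric polynomial. The $\fa_i$ are integral and the $\fa_{N_j}$ are units. The Newton polygon of each block therefore gives
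\begin{equation}\label{eq:slopes}
N_{j-1}+1-t_h\leq\ord_p\alpha_h\leq N_j-t_h\qquad(N_{j-1}<h\leq N_j).
\end{equation}
These $d$ intervals are disjoint, increasing and negative. For $h$ in the $j$-th block, let $\theta_h$ be the character of $\bQ_p^\times$ equal to $\alpha_h$ at $p$ and to $\epsilon_j$ on $\bZ_p^\times$. Let $I$ be the normalized principal series of $G(\bQ_p)$ induced from $\theta=(\theta_h)$.

\begin{lemma}\label{lem:ord}
The representation $\pi_p$ is a subquotient of $I$. If $P_G(\bZ_p)$ acts on $v\in I$ by $\epsilon$, then $ev=0$ if and only if $v(1)=0$.
\end{lemma}
\begin{proof}
We use \cite[\S\S4, 6.3]{Cas}. On $\epsilon$-eigenvectors, the map to the Jacquet module for $P_G$ has $U$-nilpotent kernel. It carries the $U_i$ to generators of the $\epsilon$-spherical Hecke algebra of $M_P$, whose Satake transforms are given by \eqref{eq:alpha}. So the normalized Jacquet module of $\pi_p$ shares a constituent with $\Ind^{M_P}\theta$, which proves the first claim.

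The Jacquet module of $I$ is glued from the $\Ind^{M_P}w\theta$, $w\in W_{M_P}\backslash W_G$. The piece $w=1$ is the quotient given by restriction of functions to $M_P$. On the piece $w$, the operator $U_{N_j}$ is the scalar $\fa_{N_j}\prod_{h\leq N_j}(w\theta)_h(p)/\alpha_h$. By \eqref{eq:slopes} these scalars are integral, and they are all units only for $w=1$. Thus $ev=0$ if and only if $v|_{M_P}=0$. By the Iwasawa decomposition this means $v(1)=0$.
\end{proof}

In particular the ordinary $\epsilon$-eigenvectors in $\pi_p$ form a line, so each $\pi$ carries only one ordinary eigensystem of weight $\tau$. The ordinary classical cusp forms of weight $\tau$ are therefore an \emph{orthogonal} sum of eigenspaces for $\bT$.

With Tate's $\gamma$-factors for $\be_p$ and $\Gamma_\bC(s)=2(2\pi)^{-s}\Gamma(s)$, set
\begin{gather*}
E_p(s,\pi\times\xi)=\prod_{h=1}^n\gamma(s,\theta_h\xi_p)^{-1},\qquad
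E_\infty(s,\pi\times\xi)=\prod_{h=1}^ne^{-(s+t_h-h)\pi i/2}\,\Gamma_\bC(s+t_h-h),\\
E_p^{\imp}(s,\pi\times\xi)=(1-\alpha_n^{-1}p^{s-1})^{-1}E_p(s,\pi\times\xi)\qquad\text{when }\chi=\epsilon_d.
\end{gather*}

\subsection{The Siegel Eisenstein series}
Let $(\kappa,\tau)$ be admissible and $s_k=n+\frac12-k$. Consider the normalized induction of $\xi|\cdot|^s\circ\det$ from the Siegel parabolic of $H$. A Schwartz function $\alpha$ on $\Sym(2n,\bQ_v)$ defines a section supported on the big cell,
\[
\begin{psm}A&B\\C&D\end{psm}\longmapsto\xi_v(\det C)^{-1}|\det C|^{-s-n-\frac12}\alpha(C^{-1}D).
\]
Its $B$-th local Fourier coefficient at the identity is $\widehat\alpha(B)=\int\alpha(\varsigma)\be_v(-\Tr B\varsigma)\,d\varsigma$.

We choose $f=\otimes f_v$ as follows. For $v\nmid Np\infty$ it is the spherical section, and for $v=\infty$ the section of scalar weight $k$, both with $f_v(1)=1$. For $v\mid N$, $\alpha$ is the characteristic function of $-\begin{psm}0&1_n\\1_n&0\end{psm}+N\Sym(2n,\bZ_v)$. For $v=p$, $\widehat\alpha$ is a given Schwartz function $\Psi$. Put
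\begin{gather*}
E^*(\cdot,f)=L^{Np\infty}(s+n+\tfrac12,\xi)\prod_{j=1}^nL^{Np\infty}(2s+2n+1-2j,\xi^2)\cdot E(\cdot,f),\\
E_\kappa[\Psi]=\phi(-1)^n\,\Omega_k^{-1}E^*(\cdot,f)\big|_{s=s_k},\qquad
\Omega_k=(-1)^{nk}\frac{2^{2nk-2n^2+n}\pi^{2n^2+n}}{\Gamma_{2n}(n+\frac12)},
\end{gather*}
where $E(\cdot,f)$ is the Eisenstein series and $\Gamma_m(s)=\pi^{m(m-1)/4}\prod_{j=0}^{m-1}\Gamma(s-\frac j2)$.

\begin{prop}\label{prop:Eis}
The form $E_\kappa[\Psi]$ is holomorphic of weight $k$. If $\Psi(B)=0$, its $B$-th coefficient vanishes on $H(\bA_f^p)$. For $B\geq0$ of corank $r$, its coefficient at the identity is $\Psi(B)c_\kappa(B)$, where
\[
c_\kappa(B)=2^{-\lfloor r/2\rfloor}c_N(B)\,L_B\prod_{j=1}^{\lceil r/2\rceil}L^{Np\infty}(2n+3-2k-2j,\xi^2)\prod_{v\nmid Np\infty}g_{B,v}\big(\xi(v)v^{k-2n-1}\big).
\]
Here $c_N(B)\in\cO$ and the polynomials $g_{B,v}\in\bZ[X]$, almost all equal to $1$, are independent of $\kappa$. For odd $r$, $L_B=1$. For even $r$, $L_B=L^{Np\infty}(n+1-k-\frac r2,\xi\lambda_B)$, where $\lambda_B$ is the quadratic character of $(-1)^{n-r/2}\det B'$ and $B'$ is the non-degenerate part of $B$. The function $\kappa\mapsto c_\kappa(B)$ lies in $\cO[[S]]$.
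\end{prop}
\begin{proof}
Since $f_p$ is supported on the big cell, every coefficient on $H(\bA^p)$ is a product of local integrals, and the factor at $p$ is $\Psi(B)$. The places dividing $N$ and the sign give $c_N(B)$. The $L$-values and polynomials are Shimura's evaluation of the unramified integrals, valid for $B$ of any signature \cite[Theorem 13.6, Proposition 14.9]{Shi97}. As $\phi^2\ne1$, the characters $\xi^2$ and $\xi\lambda_B$ are ramified at a prime other than $p$. So their $L$-functions are entire, and their Kubota--Leopoldt functions are integral power series.

Suppose $B$ has $b$ negative eigenvalues. By \cite[(4.34.K), (4.35.K)]{Shi82}, the archimedean integral is $\Gamma_r(s)/\Gamma_{r+b}(\frac{s+s_k}2)$ times a function holomorphic at $s_k$. For $b=0$ its value at $s_k$ is $2^{-\lfloor r/2\rfloor}\Omega_k\det(\operatorname{Im}z)^{k/2}\be_\infty(\Tr Bz)$. The quotient of Gamma functions has order $\lfloor\frac{r+b}2\rfloor-\lfloor\frac r2\rfloor$ at $s_k$. So it vanishes for $b>0$, unless $b=1$ and $r$ is even. In that case $\xi\lambda_B(-1)=-(-1)^{k-n+r/2}$, so $L_B=0$. Only the holomorphic terms with $B\geq0$ remain. By strong approximation the expansion at the identity determines the form.
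\end{proof}

\subsection{The sections at $p$}
Let $\psi(m',y)$ be locally constant with compact support, where $m'$ is invertible and $y\in\bQ_p$ may vanish. Define a Schwartz function $\Phi_\psi$ on $M_n(\bQ_p)$ by
\[
\Phi_\psi(\tp u\,m\,u')=\psi(m)\qquad(u,u'\in U_P(\bZ_p),\ m=(m',y)),
\]
and by zero elsewhere. This makes sense because block Gaussian elimination is unique. Put
\[
\Psi_\psi(B)=\mathbf 1_{\Sym(n,\bZ_p)}(B_1)\,\mathbf 1_{\Sym(n,\bZ_p)}(B_2)\,\Phi_\psi(X),\qquad B=\begin{pmatrix}B_1&X/2\\\tp X/2&B_2\end{pmatrix}.
\]
Let $D=\prod_{j=1}^n\det_j(\widehat\mu_0^+/4\pi i)^{t_j-t_{j+1}}$, with $t_{n+1}=k$. Here $\det_j$ is the upper left $j\times j$ minor, and $\widehat\mu_0^+$ is the off-diagonal block of the matrix of Maass--Shimura operators on $H$ \cite[\S2.4]{LiuSLF}. Then
\[
\cE[\psi]=\big(D\,E_\kappa[\Psi_\psi]\big)\big|_{G\times G}
\]
is nearly holomorphic of weight $t$ in each variable. On the $p$-adic coefficients of \S\ref{sec:forms}(c), $D$ is multiplication by $\prod_j\det_j(X)^{t_j-t_{j+1}}$ \cite[\S2.6, Proposition 4.4.1]{LiuSLF}.

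Define $\cE=\cE[\psi_0]$ and, when $\kappa=\tau_d$, $\cE^{\imp}=\cE[\psi^{\imp}]$, where
\[
\psi_0(m)=\mathbf 1_{M_P(\bZ_p)}(m)\,\epsilon(m)\chi(\det m)^{-1},\qquad\psi^{\imp}(m',y)=\psi_0(m',1)\,\mathbf 1_{\bZ_p}(y).
\]
At $s=s_k$, right translation acts on the section at $p$ by
\begin{equation}\label{eq:transl}
\nn(\varsigma):\Psi\mapsto\be_p(\Tr B\varsigma)\Psi(B),\qquad\mm(A):\Psi\mapsto\xi_p(\det A)^{-1}|\det A|^k\,\Psi(\tp ABA).
\end{equation}
It follows that $\cE$ and $\cE^{\imp}$ have weight $\tau$ in each variable.

\begin{prop}\label{prop:U}
\textup{(i)} The operators $e\otimes1$, $1\otimes e$ and $e\otimes e$ agree on $\cE$, and also on $\cE^{\imp}$.

\textup{(ii)} If $\kappa=\tau_d$, then $((U_n-U_{n-1})\otimes1)\cE^{\imp}=(U_n\otimes1)\cE$.

\textup{(iii)} If $\kappa(y)=y^{n+1}$, then $(U_n\otimes1)\cE=0$.
\end{prop}
\begin{proof}
Let $i=N_j$, so that $z_i$ is central in $M_P$. The cosets defining $U_i$ are $\delta=uz_i$ with $u\in U_P(\bZ_p)/z_iU_P(\bZ_p)z_i^{-1}$. For $X=\tp u_1mu_2$ with $u_1,u_2\in U_P(\bQ_p)$, we have $X\delta=\tp u_1(mz_i)(z_i^{-1}u_2uz_i)$. The last factor is integral for exactly one $u$ if $u_2$ is integral, and for none otherwise. Together with the transposed statement, this gives
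\[
\sum_\delta\Phi_\psi(X\delta)=\Phi_{\psi(\cdot\,z_i)}(X)=\sum_\delta\Phi_\psi(\tp\delta X).
\]
By \eqref{eq:transl}, for $\psi=\psi_0$ or $\psi^{\imp}$,
\[
(U_i\otimes1)\cE[\psi]=p^{\sum_{h\leq i}(t_h-k)}\,\cE[\psi(\cdot\,z_i)]=(1\otimes U_i)\cE[\psi].
\]
This proves (i). If $k=t_n$, the powers of $p$ for $i=n-1$ and $i=n$ agree. So (ii) reduces to $\mathbf 1_{\bZ_p}(py)-\mathbf 1_{\bZ_p}(y)=\mathbf 1_{\bZ_p^\times}(py)$.

For (iii), \eqref{eq:transl} shows that $(U_n\otimes1)\cE$ is unchanged if we cut $\Psi_{\psi_0}$ down to the set where $p^2\mid B_1$. There $(-1)^n\det B\equiv\det(X/2)^2\not\equiv0\bmod p$. Hence $r=0$ and $\phi\lambda_B(p)=1$. The missing Euler factor at $p$ then makes $L_B=L^{Np\infty}(0,\phi\lambda_B)$ vanish.
\end{proof}

\subsection{The construction of $\cL$ and $\cL^{\imp}$}
Let $\cF$ and $\cF^{\imp}$ be the forms on $G$ obtained from $\cE$ and $\cE^{\imp}$ by applying $c(\beta_2,\cdot)$ in the second variable. For $p$-integral $\beta$, the coefficient $c(\beta,\cF)$ is the finite sum of the terms
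\[
\tau(m)\kappa(\det m)^{-1}c_\kappa(B)
\]
over the $B\geq0$ with $B_1=\beta$, $B_2=\beta_2$ and $X=\tp umu'$ in the support of $\Phi_{\psi_0}$. The same holds for $\cF^{\imp}$ and $\Phi_{\psi^{\imp}}$, with $m$ replaced by $(m',1)$ in each term. By Proposition \ref{prop:Eis} and \S\ref{sec:forms}(b), these forms interpolate to families $\cF$ over $\Lambda[[S]]$ and $\cF^{\imp}$ over $\Lambda$.

\begin{prop}
The families $\cF$ and $\Theta_q\cF^{\imp}$ are cuspidal.
\end{prop}
\begin{proof}
We check this at admissible points. Suppose $\beta v=0$ with $v\ne0$, and $a(\beta,g,1)\neq0$. By Proposition \ref{prop:Eis} there is a $B\geq0$ in the support of $\Psi_\psi$ with $B_1=\beta$. The vector $(v,0)$ is isotropic for the semi-definite form $B$, so it lies in its kernel, and $\tp Xv=0$. For $\cF$ this is impossible, because $X$ is invertible. For $\cF^{\imp}$, write $X=\tp umu'$. Then $uv$ is a multiple of $e_n$, so $v$ is a multiple of $u^{-1}e_n\in\bZ_p^{n-1}\times\{1\}$. Thus Proposition \ref{prop:cusp}(i) applies.
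\end{proof}

Call $x\in\sC$ \'etale if $\bT$ is \'etale over $\Lambda$ at $x$, and assume that such a point exists. A section of a separated \'etale map is open and closed. So $\bT\to\bI$ is cut out by an idempotent $\mathbf 1_\sC\in\bT\otimes_\Lambda F_\sC$. It is regular at each \'etale $x$, where it specializes to the projector onto the $x$-eigenspace. The functional
\[
\lambda:\cM\longrightarrow F_\sC,\qquad\lambda(f)=c(\beta_1,\mathbf 1_\sC f)
\]
is $\bT$-linear, and its values are regular at \'etale points. Define
\[
\cL=\lambda(e\cF)\in\bI[[S]]\otimes_\bI F_\sC,\qquad\cL^{\imp}=\Theta_q^{-1}\,\lambda(e\,\Theta_q\cF^{\imp})\in F_\sC,
\]
for any $q$ such that $\Theta_q\neq0$ in $\bI$. Such $q$ exist by Remark \ref{rem:star}, and the choice does not matter since the $\Theta_q$ commute.

This $\cL$ is the function of \cite{LR}. That paper imposes $p^2\mid B_1$ and applies $e\otimes e$, and by Proposition \ref{prop:U} and its proof neither changes the result.

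Put $\fu=\fa_n/\fa_{n-1}\in\bI^\times$. Applying $\lambda e$ to Proposition \ref{prop:U}(iii) and $\lambda e\Theta_q$ to Proposition \ref{prop:U}(ii), we obtain
\begin{equation}\label{eq:two}
\cL\big|_{S=(1+p)^{n+1}-1}=0,\qquad\cL\big|_{S=T_d}=(1-\fu^{-1})\,\cL^{\imp}.
\end{equation}

\subsection{Computing the zeta integrals}\label{sec:zeta}
Let $\langle\,,\rangle$ be the bilinear Petersson pairing. For $\vartheta=\begin{psm}0&1_n\\1_n&0\end{psm}$, put
\[
\varphi^\vartheta(g)=\varphi(\vartheta g\vartheta),\qquad\mathcal W(\varphi)=\int_{SP_G(\bZ_p)}u\,\overline\varphi^\vartheta\,du.
\]
Set
\[
c_p=\frac{\prod_{j=1}^d\prod_{h=1}^{n_j}(1-p^{-h})}{\prod_{h=1}^n(1-p^{-2h})},\qquad
C(t)=\phi(-1)^n\vol\big(\widehat\Gamma(N)\big)\,c_p\,c_\infty\,\frac{2^{-\sum t_h}}{\dim W_t}.
\]
The non-zero constant $c_\infty$ depends only on $n$ and is defined by \eqref{eq:infty}. It is written in \cite{LR} as a product of powers of $2$ and $i$. It enters the values of $\cL$ and its derivative in the same way, so we do not need its value.

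\begin{prop}\label{prop:zeta}
Let $\varphi\in\pi$ be an ordinary holomorphic cusp form of weight $\tau$. Pairing in the first variable, we have
\[
\langle(e\otimes1)\cE,\overline\varphi\rangle=C(t)\,\big(E_pE_\infty L^{Np\infty}\big)(n+1-k,\pi\times\xi)\cdot e\mathcal W(\varphi).
\]
If $\kappa=\tau_d$, the same holds for $\cE^{\imp}$ with $E_p^{\imp}$ in place of $E_p$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:U}(i), the left side is $e\langle\cE,\overline\varphi\rangle$. Replace $f_\infty$ by $Df_\infty$. The doubling formula \cite{GPSR}, in the form of \cite[\S4.1]{LiuSLF}, states that
\[
\langle E^*(\cdot,f)|_{G\times G},\overline\varphi\rangle=L^{Np\infty}(s+\tfrac12,\pi\times\xi)\Big(\prod_{v\mid Np\infty}T_v\,\overline\varphi\Big)^\vartheta,\qquad T_v=\int_{G(\bQ_v)}f_v\big(\begin{psm}1&0\\-\vartheta&1\end{psm}(g,1)\big)\,g\,dg.
\]
This is an identity of meromorphic functions of $s$ with values in a finite dimensional space. The $L$-function is entire because $\xi^2\ne1$ \cite{KR}. For a big cell section and $g=\tp\nn(b')\mm(a)\nn(b)$, matrix multiplication shows that the kernel of $T_v$ is
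\begin{equation}\label{eq:kernel}
\xi_v(\det(-a))^{-1}|\det a|^{-s-n-\frac12}\,\alpha\begin{pmatrix}b&-a^{-1}\\-\tp a^{-1}&-b'\end{pmatrix},
\end{equation}
and that it vanishes at all other $g$. For $v\mid N$, this is $\xi_v(-1)^n$ times the characteristic function of the principal congruence subgroup. These places contribute $\phi(-1)^n\vol(\widehat\Gamma(N))$.

\emph{The place $p$.} Let $\psi$ be $\psi_0$ or $\psi^{\imp}$, and $\Phi^\vee(a)=\int\Phi_\psi(X)\be_p(-\Tr Xa)\,dX$. We have $dg=c'|\det a|^{n+1}db'\,d^\times a\,db$ with $c'=\prod_{h=1}^n\frac{1-p^{-h}}{1-p^{-2h}}$. Substituting $a\mapsto\tp a^{-1}$ in \eqref{eq:kernel} gives $(T_p\overline\varphi)^\vartheta=\chi(-1)^nc'\,Tv$, where $v=\overline\varphi^\vartheta$ and
\[
Tv=\int_{\Sym(n,\bZ_p)}\int_{\GL(n,\bQ_p)}\Phi^\vee(a)\,\xi_p(\det a)|\det a|^{s-\frac12}\,\nn(b)\mm(a)v\,d^\times a\,db.
\]
This is a Laurent series in $p^{-s}$. Each coefficient is an integral over a compact set, and $P_G(\bZ_p)$ acts on it by $\epsilon$.

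The vector $v$ is fixed by $\tp U_P(\bZ_p)$, and $M_P(\bZ_p)$ acts on it by $\epsilon$. It generates a multiple of $\pi_p$ \cite[p.~91]{MVW}. By Lemma \ref{lem:ord}, to compare $eTv$ with $e\int_{SP_G(\bZ_p)}uv\,du$ we may lift $v$ to a vector of $I$ with the same invariance, and compare values at $1$. The average has value $v(1)$. Let $w(a)=|\det a|^{-(n+1)/2}v(\mm(a))$, a vector of $\Ind^{\GL(n)}\theta$. Then
\begin{align*}
(Tv)(1)&=\int\Phi^\vee(a)\,w(a)\,\xi_p(\det a)|\det a|^{s+\frac n2}\,d^\times a\\
&=E_p(s+\tfrac12,\pi\times\xi)\int\Phi_\psi(X)\,w(X^{-1})\,\xi_p(\det X)^{-1}|\det X|^{\frac n2-s}\,d^\times X.
\end{align*}
The second equality is the Godement--Jacquet functional equation for the induced representation, whose $\gamma$-factor is $\prod_h\gamma(\cdot,\theta_h\xi_p)$ \cite[\S3]{GJ}. It applies because averaging $w$ on the left over a small open subgroup gives a matrix coefficient and changes neither integral.

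For $X=\tp u\,(m',y)\,u'$ in the support of $\Phi_\psi$, we have
\[
w(X^{-1})=\epsilon(m',1)^{-1}\theta_n(y)^{-1}|y|^{\frac{n-1}2}v(1),\qquad d^\times X=\frac{c_p}{c'}\,|y|^{1-n}\,du\,d^\times m'\,d^\times y\,du',
\]
since $c_p/c'$ is the volume of $\tp U_P(\bZ_p)P(\bZ_p)$. So the last integral equals
\[
\frac{c_p}{c'}\,v(1)\int_{\bQ_p^\times}\psi(1,y)\,(\theta_n\xi_p)(y)^{-1}|y|^{\frac12-s}\,d^\times y.
\]
This Tate integral is $1$ for $\psi_0$ and $(1-\alpha_n^{-1}p^{s-1/2})^{-1}$ for $\psi^{\imp}$. Therefore
\begin{equation}\label{eq:p}
e(T_p\overline\varphi)^\vartheta=\chi(-1)^nc_p\,E_p(s+\tfrac12,\pi\times\xi)\,e\mathcal W(\varphi),
\end{equation}
with $E_p^{\imp}$ in the improved case.

\emph{The archimedean place.} The lowest $K$-type of $\pi_\infty$ has multiplicity one, so $T_\infty$ acts on $\overline\varphi$ by a scalar $Z(s)$. Write $\sim$ for equality up to a non-zero factor depending only on $n$, and put $\Gamma_t(s)=\prod_h\Gamma_\bC(s+t_h-h)$. By \cite[Theorem 2.4.1]{LiuAZI},
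\[
Z(-s_k)\sim\frac{i^{nk-\sum t_h}\,2^{-\sum t_h}\,\pi^{2nk}}{\Gamma_{2n}(k)\dim W_t}\,\Gamma_t(k-n).
\]
The intertwining operator sends $f_\infty(s_k)$ to $2^{-n}\Omega_kf_\infty(-s_k)$; this is the case $B=0$ of the archimedean integral in Proposition \ref{prop:Eis}. The local functional equation \cite{LapR} therefore reads
\[
Z(s_k)\sim\frac{\gamma(1-k,\sgn^k)\prod_{j=1}^n\gamma(1-2k+2j,1)}{\pi_\infty(-1)\,\gamma(n+1-k,\pi_\infty\times\sgn^k)}\,\Omega_k\,Z(-s_k).
\]
Here $\gamma(1-a,\sgn^a)=i^a\Gamma_\bC(a)$, and the denominator is $\sim i^k\Gamma_\bC(k-n)\Gamma_t(k-n)/\Gamma_t(n+1-k)$. The duplication formula gives $\Gamma_\bC(k)\prod_{j=1}^n\Gamma_\bC(2k-2j)\sim\pi^{-2nk}\Gamma_{2n}(k)\Gamma_\bC(k-n)$. Hence
\begin{equation}\label{eq:infty}
Z(s_k)=c_\infty\,(-1)^{nk}\,\Omega_k\,\frac{2^{-\sum t_h}}{\dim W_t}\,E_\infty(n+1-k,\pi\times\xi)
\end{equation}
with $c_\infty\sim1$. Multiplying the local contributions and using $\chi(-1)(-1)^k=\phi(-1)$ completes the proof.
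\end{proof}

\subsection{The interpolation properties}
For a classical point $x$ of weight $\tau$, put
\[
C_x=C(t)\sum_\varphi\frac{c(\beta_1,\varphi)\,c(\beta_2,e\mathcal W(\varphi))}{\langle\varphi,\overline\varphi\rangle}.
\]
The sum is over an orthogonal basis of the $x$-eigenspace of classical cusp forms, with each $\varphi$ in an irreducible representation. This is the constant $C_{x,\beta_1,\beta_2,\phi,N}$ of \cite{LR}.

\begin{thm}\label{thm:interp}
Let $x$ be classical and \'etale, and suppose that
\begin{equation}\tag{$*$}
\text{for every $l\geq1$ there is a prime $q\equiv1\bmod Np^l$ with $\Theta_q(x)\ne0$.}
\end{equation}
Then $\cL^{\imp}$ is regular at $x$, and for admissible $(\kappa,\tau)$,
\begin{align*}
\cL(\kappa,x)&=C_x\,\big(E_pE_\infty L^{Np\infty}\big)(n+1-k,\pi_x\times\phi\chi),\\
\cL^{\imp}(x)&=C_x\,\big(E_p^{\imp}E_\infty L^{Np\infty}\big)(n+1-t_n,\pi_x\times\phi\epsilon_d).
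\end{align*}
\end{thm}
\begin{proof}
Let $f$ be the specialization of $\cF$ or $\cF^{\imp}$. By \S\ref{sec:forms}, $ef$ is holomorphic. Choose $l$ such that $ef$ has level $Np^l$ and the conductor of $\epsilon_d$ divides $p^l$, and take $q$ as in $(*)$. Defining $\cL^{\imp}$ with this $q$ shows that it is regular at $x$.

By Proposition \ref{prop:cusp}(ii), $\Theta_qef$ is a classical cusp form. On such forms $\mathbf 1_\sC$ specializes to the orthogonal projector onto the $x$-eigenspace, by \S\ref{sec:euler}. So the value to be computed is
\[
\Theta_q(x)^{-1}\sum_\varphi\frac{\langle\Theta_qef,\overline\varphi\rangle}{\langle\varphi,\overline\varphi\rangle}\,c(\beta_1,\varphi)=\sum_\varphi\frac{\langle ef,\overline\varphi\rangle}{\langle\varphi,\overline\varphi\rangle}\,c(\beta_1,\varphi).
\]
Now apply $c(\beta_2,\cdot)$ to Proposition \ref{prop:zeta}.
\end{proof}

\begin{rem}\label{rem:star}
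The Satake parameters of a unitary representation of $G(\bQ_q)$ have absolute value at most $q^n$. So $(*)$ holds at every classical point with $t_n>2n$. These points are Zariski dense, and the first formula therefore characterizes $\cL$.
\end{rem}

\section{The derivative at a semi-stable trivial zero}

It remains to verify $(*)$ at a semi-stable trivial zero, to relate $\fu$ to the $\ell$-invariant, and to differentiate \eqref{eq:two}.

\subsection{Semi-stable zeros and the auxiliary prime}\label{sec:sst}
A classical point $x$ has a semisimple self-dual representation $\rho_x:G_\bQ\to\GL(2n+1,\overline\bQ_p)$ \cite{Art,CH}. For $q\nmid Np$, the characteristic polynomial of Frobenius is the value of $(X-1)Q_q(X)$ at $x$. At $p$ it is de Rham, with the distinct Hodge--Tate weights $0,\pm(t_h-h)$. Local-global compatibility, which we need only up to semisimplification, says that its Weil representation at $p$ is $1\oplus\bigoplus_h\theta_h^{\pm1}$ \cite{CH,Car}. We normalize class field theory so that the cyclotomic character $\chi_\cyc$ is $y\mapsto y|y|$, and give it Hodge--Tate weight $1$.

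Define $\delta:\bQ_p^\times\to\bI^\times$ by $\delta(p)=\fu$ and $\delta(y)=\tau_d(y)y^{-n}$ for $y\in\bZ_p^\times$. By \eqref{eq:alpha} and \eqref{eq:slopes}, the Newton and Hodge polygons of $\rho_x$ have common vertices at the abscissae $n-1$, $n$ and $n+1$. By weak admissibility, $\rho_x|_{G_{\bQ_p}}$ has a subquotient, denoted $\mathrm{Fil}^0/\mathrm{Fil}^2$ in \cite{LR}, which is an extension of $1$ by $\delta_x$.

Following \cite{LR}, we say that $\cL$ has a \emph{semi-stable trivial zero} at $(n+1,x_0)$ if $t_n=n+1$, $\epsilon_d=1$ and $\alpha_n=p^{-1}$ at $x_0$, and this extension is non-split. Then $\fu(x_0)=1$ and $\delta_{x_0}=\chi_\cyc$. By Kummer theory the extension has a non-zero class $\eta\in\bQ_p^\times\widehat\otimes\overline\bQ_p$, and Greenberg's invariant \cite{Gre} is
\[
\ell(\rho_{x_0})=\log_p\eta/\ord_p\eta.
\]

\begin{prop}\label{prop:star}
Condition $(*)$ holds at a semi-stable trivial zero.
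\end{prop}
\begin{proof}
Write $\rho_{x_0}=\sigma\oplus\sigma'$, where $\sigma$ is the irreducible summand having Hodge--Tate weight $0$. It is self-dual. The restrictions of $\sigma$ and $\sigma'$ to $G_{\bQ_p}$ have no common constituent, so the non-split extension is a subquotient of $\sigma$. In particular $1$ is not a Hodge--Tate weight of $\sigma'$.

Let $\cG$ be the Zariski closure of the image of $\rho_{x_0}\oplus\chi_\cyc$, a reductive group. We have
\[
(q-1)\Theta_q(x_0)=\det(\chi_\cyc-\rho_{x_0})(\mathrm{Frob}_q).
\]
If $(*)$ fails, this determinant vanishes on an open subgroup of $G_\bQ$ by Chebotarev's theorem, hence on the irreducible variety $\cG^\circ$. So one of $\det(\chi_\cyc-\sigma)$ and $\det(\chi_\cyc-\sigma')$ vanishes on $\cG^\circ$.

The second does not vanish along the Hodge--Tate cocharacter of $\cG^\circ_{\bC_p}$, since $1$ is not a weight of $\sigma'$. For the first, note that $\chi_\cyc$ has infinite order, so it is non-trivial on some cocharacter of the center of $\cG^\circ$. The sum of the $\cG/\cG^\circ$-conjugates of this cocharacter is central in $\cG$, and $\chi_\cyc$ is still non-trivial on it. But $\sigma$ is scalar on it by Schur's lemma, hence trivial by self-duality. So the first determinant does not vanish on $\cG^\circ$ either.
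\end{proof}

\subsection{The $\ell$-invariant}
Liu and Rosso take the next formula from \cite{Ben,Ros15}. As \cite{Ros15} states it for parallel weight, we include the argument, which is that of \cite{GS}.

\begin{prop}\label{prop:linv}
At an \'etale semi-stable trivial zero, $\ell(\rho_{x_0})=-\dfrac{\partial\fu}{\partial t_n}(x_0)$.
\end{prop}
\begin{proof}
The classical points are dense, so the traces of the $\rho_x$ glue to a continuous pseudo-character over $\bI$. By \cite{Tay} it comes from a generically semisimple representation on a finite module $Y$ over a finite extension of $\bI$. On a dense open set $\Omega$, the module $Y$ is locally free with semisimple fibers. Having a $G_{\bQ_p}$-subquotient which is an extension of $1$ by $\delta$ is a closed condition on $\Omega$, because flag varieties are proper. By \S\ref{sec:sst} it holds at every geometric point of $\Omega$.

By \'etaleness the weights are local coordinates at $x_0$. Choose a disc through $x_0$, with parameter $s$ and tangent vector $\partial/\partial t_n$, whose generic point lies under $\Omega$. It suffices to move $T_1,\dots,T_{d-1}$ by suitable high powers of $s$. Let $(A,\mathfrak m)$ be a local ring above $s=0$ of a large enough finite normal cover of the disc. It is a discrete valuation ring, and the pullback of $Y$ modulo torsion is a free module $Y_A$. Intersecting the generic flag with $Y_A$ gives a subquotient
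\[
0\longrightarrow A(\delta)\longrightarrow Y'\longrightarrow A\longrightarrow0.
\]
The semisimplification of $Y_A/\mathfrak m$ is $\rho_{x_0}$. So $Y_A/\mathfrak m$ has $\sigma$, and hence the extension $\eta$, as a subquotient. It is multiplicity free for $G_{\bQ_p}$, and a subquotient of such a module is determined by its constituents. Thus $Y'/\mathfrak m$ has class $\eta$, up to a non-zero scalar.

Modulo $s\mathfrak m$ we have $\delta=\chi_\cyc(1+s\nu)$, with $\nu=\log_p+\frac{\partial\fu}{\partial t_n}(x_0)\ord_p$. The class of $Y'/s$ lifts modulo $s\mathfrak m$, and the obstruction to such a lift is $\nu\cup\eta$. By local reciprocity $\nu(\eta)=0$. Since $\eta\ne0$, this shows that $\ord_p\eta\ne0$ and gives the formula.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $x_0\in\sC$ be a classical point at which $\bT$ is \'etale over $\Lambda$, and assume local-global compatibility for $\rho_{x_0}$. If $\cL$ has a semi-stable trivial zero at $(n+1,x_0)$, then
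\[
\left.\frac{d\cL(k,x_0)}{dk}\right|_{k=n+1}=-\ell(\rho_{x_0})\,C_{x_0}\,E_p^{\imp}(0,\pi_{x_0}\times\phi)\,E_\infty(0,\pi_{x_0}\times\phi)\,L^{Np\infty}(0,\pi_{x_0}\times\phi).
\]
\end{thm}
\begin{proof}
By Proposition \ref{prop:star}, Theorem \ref{thm:interp} applies at $x_0$. In particular $\cL^{\imp}$ is regular there. Both hyperplanes in \eqref{eq:two} pass through $(n+1,x_0)$. The first identity gives $\partial\cL/\partial T_d=0$ at this point. Differentiating the second in $T_d$ and using $\fu(x_0)=1$, we get
\begin{equation}\label{eq:final}
\frac{\partial\cL}{\partial S}(n+1,x_0)=\frac{\partial\fu}{\partial T_d}(x_0)\,\cL^{\imp}(x_0).
\end{equation}
Multiply by $(1+p)^{n+1}\log_p(1+p)$. Then insert Proposition \ref{prop:linv} and the value of $\cL^{\imp}(x_0)$ from Theorem \ref{thm:interp}.
\end{proof}

\begin{rem}\label{rem:compare}
In \cite{LR} the derivative of $\cL$ is taken in $S$, and the $\ell$-invariant is written as a derivative in $T_d$. In that normalization the theorem is \eqref{eq:final} together with Theorem \ref{thm:interp}.

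The \'etaleness hypothesis of \cite{LR} concerns a finite $\Lambda$-algebra $\bT^1$ that surjects onto $\bT$. If $\bT^1$ is \'etale at $x_0$, its local ring there is a domain, in which every non-zero ideal contains a non-zero element of $\Lambda$. Since $\bT$ is torsion free over $\Lambda$, the two local rings coincide. So that hypothesis implies ours.
\end{rem}

\begin{thebibliography}{EHLS20}
\bibitem[Art13]{Art} J. Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. 61, 2013.
\bibitem[Ben10]{Ben} D. Benois, Infinitesimal deformations and the $\ell$-invariant, \emph{Doc. Math.}, Extra vol. Suslin (2010), 5--31.
\bibitem[BS00]{BS} S. B\"ocherer and C.-G. Schmidt, $p$-adic measures attached to Siegel modular forms, \emph{Ann. Inst. Fourier} 50 (2000), 1375--1443.
\bibitem[Car14]{Car} A. Caraiani, Monodromy and local-global compatibility for $l=p$, \emph{Algebra Number Theory} 8 (2014).
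\bibitem[Cas95]{Cas} W. Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.
\bibitem[CH13]{CH} G. Chenevier and M. Harris, Construction of automorphic Galois representations, II, \emph{Camb. J. Math.} 1 (2013), 53--73.
\bibitem[EHLS20]{EHLS} E. Eischen, M. Harris, J.-S. Li and C. Skinner, $p$-adic $L$-functions for unitary groups, \emph{Forum Math. Pi} 8 (2020).
\bibitem[FC90]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem[GJ72]{GJ} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, 1972.
\bibitem[GOR26]{GOR} A. Gutierrez Terradillos, L. Omil-Pazos and \'O. Rivero, Exceptional zeros for $\mathrm{GSp}(4)\times\GL(2)$ and Yoshida lifts, arXiv:2611.25278.
\bibitem[GPSR87]{GPSR} S. Gelbart, I. Piatetski-Shapiro and S. Rallis, \emph{Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. 1254, 1987.
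\bibitem[Gre94]{Gre} R. Greenberg, Trivial zeros of $p$-adic $L$-functions, \emph{Contemp. Math.} 165 (1994), 149--174.
\bibitem[GS93]{GS} R. Greenberg and G. Stevens, $p$-adic $L$-functions and $p$-adic periods of modular forms, \emph{Invent. Math.} 111 (1993), 407--447.
\bibitem[Hid88]{Hid88} H. Hida, A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms II, \emph{Ann. Inst. Fourier} 38 (1988).
\bibitem[Hid02]{Hid02} H. Hida, Control theorems of coherent sheaves on Shimura varieties of PEL type, \emph{J. Inst. Math. Jussieu} 1 (2002), 1--76.
\bibitem[KR90]{KR} S. Kudla and S. Rallis, Poles of Eisenstein series and $L$-functions, \emph{Israel Math. Conf. Proc.} 3 (1990), 81--110.
\bibitem[Liu19]{LiuNHF} Z. Liu, Nearly overconvergent Siegel modular forms, \emph{Ann. Inst. Fourier} 69 (2019), 2439--2506.
\bibitem[Liu20]{LiuSLF} Z. Liu, $p$-adic $L$-functions for ordinary families on symplectic groups, \emph{J. Inst. Math. Jussieu} 19 (2020).
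\bibitem[Liu21]{LiuAZI} Z. Liu, The doubling archimedean zeta integrals for $p$-adic interpolation, \emph{Math. Res. Lett.} 28 (2021); arXiv:1904.07121.
\bibitem[LR05]{LapR} E. Lapid and S. Rallis, On the local factors of representations of classical groups, in \emph{Automorphic representations, $L$-functions and applications}, de Gruyter, 2005, 309--359.
\bibitem[LR20]{LR} Z. Liu and G. Rosso, Non-cuspidal Hida theory for Siegel modular forms and trivial zeros of $p$-adic $L$-functions, \emph{Math. Ann.} 378 (2020); arXiv:1803.10273.
\bibitem[LV07]{LV} E. Lindenstrauss and A. Venkatesh, Existence and Weyl's law for spherical cusp forms, \emph{Geom. Funct. Anal.} 17 (2007).
\bibitem[Mar23]{Mar} D. Marcil, $p$-adic zeta integrals on unitary groups via Bushnell--Kutzko types, arXiv:2311.05466.
\bibitem[MTT86]{MTT} B. Mazur, J. Tate and J. Teitelbaum, On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer, \emph{Invent. Math.} 84 (1986), 1--48.
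\bibitem[MVW87]{MVW} C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, 1987.
\bibitem[Pil12]{Pil} V. Pilloni, Sur la th\'eorie de Hida pour le groupe $\mathrm{GSp}_{2g}$, \emph{Bull. Soc. Math. France} 140 (2012), 335--400.
\bibitem[Ros15]{Ros15} G. Rosso, $\mathcal L$-invariant for Siegel--Hilbert forms, \emph{Doc. Math.} 20 (2015), 1227--1253.
\bibitem[Ros18]{Ros18} G. Rosso, Derivative of the standard $p$-adic $L$-function associated with a Siegel form, \emph{Trans. Amer. Math. Soc.} 370 (2018), 6469--6491.
\bibitem[Shi82]{Shi82} G. Shimura, Confluent hypergeometric functions on tube domains, \emph{Math. Ann.} 260 (1982), 269--302.
\bibitem[Shi97]{Shi97} G. Shimura, \emph{Euler products and Eisenstein series}, CBMS 93, AMS, 1997.
\bibitem[Tay91]{Tay} R. Taylor, Galois representations associated to Siegel modular forms of low weight, \emph{Duke Math. J.} 63 (1991).
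\bibitem[Wei83]{Wei} R. Weissauer, Vektorwertige Siegelsche Modulformen kleinen Gewichtes, \emph{J. Reine Angew. Math.} 343 (1983), 184--202.
\bibitem[Zha74]{Zha} N. A. Zharkovskaya, The Siegel operator and Hecke operators, \emph{Funct. Anal. Appl.} 8 (1974).
\end{thebibliography}
\end{document}
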